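\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Polynomial odd-girth bounds for mapping\\ partial $t$-trees to odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(t,k)$ be the least integer such that every graph of treewidth at most $t$ and odd-girth at least $g(t,k)$ has a homomorphism to the cycle $C_{2k+1}$. Kostochka, Kr\'al', Sereni and Stiebitz proved that this number exists. Its growth has remained open, between a linear lower bound and upper bounds that are at least exponential in $t$. We prove that the growth is polynomial: $g(t,k)=O(kt^3\log^2t)$. Inside any proper minor-closed class we obtain $O(kt)$, and this is the exact order whenever the class contains the projective-planar graphs. Both results come from one sufficient condition for mapping to an odd cycle. It turns an odd number of partial $2$-colourings into a single circular colouring, by carrying a matching between them along a tree-decomposition. As an application, local consistency needs polynomially many pebbles, in terms of the odd-girth, to show that a graph is not $3$-colourable.
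\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $G\to H$ when there is a homomorphism of $G$ to $H$, that is, a map of the vertices sending edges to edges. The graph $H$ \emph{bounds} a class if all members of the class map to it. The \emph{odd-girth} of $G$ is the length of a shortest odd cycle, and is infinite when $G$ is bipartite. We have $G\to C_{2k+1}$ exactly when the circular chromatic number of $G$ is at most $2+\frac1k$; for $k=1$ this is $3$-colourability. Such a graph has odd-girth at least $2k+1$. We study how much odd-girth is needed for a converse when the treewidth is given.

\paragraph{Girth and odd-girth}
Galluccio, Goddyn and Hell~\cite{GGH} showed that in each proper minor-closed class, the graphs of large enough girth map to $C_{2k+1}$. Large odd-girth is a much weaker hypothesis. It suffices for planar graphs, as shown by Klostermeyer and Zhang~\cite{KZ}, and odd-girth $4k+3$ is now known to be enough there~\cite{N26}. It does not suffice in the projective plane, where Youngs~\cite{Y} found $4$-chromatic quadrangulations of arbitrarily large odd-girth.

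\paragraph{Graphs of bounded treewidth}
Graphs of treewidth at most $t$ are also called \emph{partial $t$-trees}. Let $g(t,k)$ be the least integer such that $C_{2k+1}$ bounds the partial $t$-trees of odd-girth at least $g(t,k)$. Pan and Zhu~\cite{PZ} determined $g(2,k)$, which is about $3k$. Their question about larger treewidth was answered as follows.

\begin{theorem}[Kostochka, Kr\'al', Sereni and Stiebitz~\cite{KKSS}]
For all $t$ and $k$, the number $g(t,k)$ is finite.
\end{theorem}

The proof runs through all sets of precolourings of a bag, and its bound is far from polynomial. A bound $c_tk$ can be deduced from the later theorem of Distel~\cite{D} and Liu~\cite{L} that partial $t$-trees have Assouad--Nagata dimension~$1$. The inductions behind that theorem lose a factor with each unit of treewidth, so $c_t$ is at least exponential. We know of no better upper bound. In the other direction, Youngs' graphs give a lower bound of order $kt$. This leaves the quantitative form of the question of Pan and Zhu.

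\begin{problem}\label{pb}
How fast does $g(t,k)$ grow? In particular, is it bounded by a polynomial?
\end{problem}

\paragraph{Labelled bags and projective hypercubes}
Our argument resembles the method of Beaudou, Foucaud and Naserasr~\cite{BFN} for partial $2$-trees, extended to partial $t$-trees by Chen and Naserasr~\cite{CN}. One records on each bag more than the colours of its vertices, and proves that every admissible record extends to the next bag. In~\cite{BFN} the records are distances, and the extension step is their ``all $k$-good triple property''. It shows that partial $2$-trees of odd-girth $2k+1$ map to the projective hypercube of dimension $2k$. Such a map amounts to an odd number of vertex $2$-colourings, with each edge monochromatic in just one of them.

We also use an odd number of $2$-colourings, each failing in few places, and we also argue by extending records. Our record on a bag is a matching that pairs off the colourings which fail there. A perfect matching would yield a colouring of the whole graph, but none exists, because the number of colourings is odd. A bag is too small to detect this. The same feature of the parity principle is used in proof complexity~\cite{A}, and our use of it was suggested by the reductions of parity arguments to the lemmas of Sperner and Tucker~\cite{CD,ABB}.

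\paragraph{Our results}
We answer the second question of Problem~\ref{pb} positively.

\begin{theorem}\label{thm:poly}
For all positive integers $t$ and $k$,
\[
g(t,k)\le 4096\,(2k+1)\,(t+1)^3\,\lceil 2\ln(8t+8)\rceil^2 .
\]
\end{theorem}

The dependence on $k$ is optimal. We do not determine the exponent of $t$ in general: it lies between $1$ and $3$. Once a fixed minor is excluded, we do obtain the exact order.

\begin{theorem}\label{thm:minor}
For every graph $H$ there is a constant $c_H$ such that, for all positive integers $t$ and $k$, every $H$-minor-free partial $t$-tree of odd-girth at least $c_Hkt$ maps to $C_{2k+1}$. If $H$ is not projective-planar, this is best possible up to the value of $c_H$.
\end{theorem}

Section~\ref{sec:prelim} introduces alternating functions and frames. The sufficient condition, which is the main new step, is proved in Section~\ref{sec:main}. Section~\ref{sec:systems} shows that a high enough frame yields this condition. Frames are built for partial $t$-trees in Section~\ref{sec:poly} and for minor-closed classes in Section~\ref{sec:minor}, which proves the two theorems. Applications follow in Section~\ref{sec:appl}, and open questions in Section~\ref{sec:remarks}.

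\section{Preliminaries}\label{sec:prelim}

\subsection{General definitions and observations}

We write $[n]=\{1,\dots,n\}$, and $d_G$ for the distance in $G$. Two sets of vertices \emph{touch} if they intersect or are joined by an edge.

A \emph{tree-decomposition} of $G$ is a rooted tree with a \emph{bag} $B_\tau\subseteq V(G)$ at each node $\tau$, such that each edge lies in a bag and the nodes whose bags contain a given vertex form a nonempty subtree. It follows that the nodes whose bags meet a given connected set form a subtree. A partial $t$-tree is a graph with a tree-decomposition whose bags have at most $t+1$ vertices.

\begin{observation}\label{obs:circle}
Suppose that $f:V(G)\to\mathbb R/\mathbb Z$ is such that $f(x)-f(y)$ is within $\frac1{4k+2}$ of $\frac12$ for every edge $xy$. Then $G\to C_{2k+1}$.
\end{observation}

\begin{proof}
Map $x$ to $\lfloor(2k+1)f(x)\rfloor\in\mathbb Z_{2k+1}$. The images of adjacent vertices differ by $k$ or $k+1$, and these differences define a $(2k+1)$-cycle on $\mathbb Z_{2k+1}$.
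\end{proof}

\subsection{Alternating functions}

\begin{definition}
A function $\alpha:V(G)\to\mathbb R$ is \emph{alternating} if $|\alpha(x)+\alpha(y)|\le1$ for every edge $xy$. A \emph{frame} of \emph{size} $s$ and \emph{height} $R$ is a sequence $\alpha_1,\dots,\alpha_s$ of alternating functions such that $\max_j|\alpha_j(x)|\ge R$ for every vertex $x$.
\end{definition}

The sign of an alternating function is a proper $2$-colouring on the vertices where its absolute value is at least $1$. Truncating its values to an interval $[-R,R]$ keeps it alternating. A sum of alternating functions whose supports pairwise do not touch is alternating. The odd-girth enters our upper bounds only through the next observation.

\begin{observation}\label{obs:sign}
Let $\beta:V(G)\to\mathbb R_{\ge0}$ satisfy $|\beta(x)-\beta(y)|\le1$ for every edge $xy$. Suppose that its support lies within distance $\rho$ of a vertex $c$, and that $G$ has odd-girth greater than $2\rho+1$. Then the function equal to $(-1)^{d_G(x,c)}\beta(x)$ on the support, and to $0$ elsewhere, is alternating.
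\end{observation}

\begin{proof}
Let $xy$ be an edge. If $\beta$ vanishes at one end, it is at most $1$ at the other. Otherwise $d_G(x,c)\ne d_G(y,c)$, since equality would give an odd closed walk of length at most $2\rho+1$. The two signs are then opposite.
\end{proof}

A frame of size $2$ maps $G$ to the plane minus the origin. If its height is a large multiple of $k$, the polar angle satisfies Observation~\ref{obs:circle}. This is how Assouad--Nagata dimension~$1$ gives the bound $c_tk$. Our aim is to make use of frames of larger size, which are much cheaper to build.

\section{A sufficient condition for mapping to an odd cycle}\label{sec:main}

\subsection{Preliminaries}

\begin{definition}
An \emph{$(N,m,\delta)$-system} of $G$ is a sequence $\alpha_1,\dots,\alpha_N$ of alternating functions such that, for every vertex $x$, the set
\[
Z(x)=\{i\in[N]:|\alpha_i(x)|<\delta\}
\]
has at most $m$ elements.
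\end{definition}

In this subsection we fix such a system, with $N$ odd and $\delta\ge1$. Let $a_i$ be the truncation of $\alpha_i/\delta$ to $[-1,1]$. Thus $a_i(x)=\pm1$ whenever $i\notin Z(x)$, and
\begin{equation}\label{eq:edge}
|a_i(x)+a_i(y)|\le 1/\delta\qquad\text{for every edge }xy.
\end{equation}
For $X\subseteq V(G)$, let $Z(X)=\bigcup_{x\in X}Z(x)$. A \emph{matching} is a set of disjoint pairs of elements of $[N]$. For a matching $\mu$, let $\mu[x]$ be the set of its pairs that meet $Z(x)$.

\begin{definition}
A matching is \emph{$X$-good} if every element of $Z(X)$ is matched and every pair meets $Z(X)$.
\end{definition}

The next lemma plays the part of the all $k$-good triple property of~\cite{BFN}.

\begin{lemma}\label{lem:extend}
Suppose that $N>2(t+1)m$. Let $\mu$ be $X$-good and let $|Y|\le t+1$. Then there is a $Y$-good matching $\nu$ with $\nu[x]=\mu[x]$ for all $x\in X\cap Y$.
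\end{lemma}

\begin{proof}
Start with the pairs of $\mu$ that meet $Z(X\cap Y)$. While some $i\in Z(Y)$ is unmatched, pair it with another unmatched index. This is possible: every current pair meets $Z(Y)$, so there are fewer than $(t+1)m$ pairs, and at least three indices are unmatched. All of $Z(X\cap Y)$ was matched at the start, so no new pair meets it.
\end{proof}

If $\mu$ matches every element of $Z(x)$, we define a colour $f_\mu(x)\in\mathbb R/\mathbb Z$ by
\[
f_\mu(x)=\sum_{\{i,j\}\in\mu}\frac{1-a_i(x)a_j(x)}4+\sum_{i\text{ unmatched}}\frac{1-a_i(x)}4 .
\]

\begin{lemma}\label{lem:colour}
The colours $f_\mu$ have the following properties.
\begin{itemize}
\item[(i)] For a given vertex $x$, the colour $f_\mu(x)$ depends only on $\mu[x]$.
\item[(ii)] If $xy$ is an edge and $\mu$ matches all of $Z(x)\cup Z(y)$, then $f_\mu(x)-f_\mu(y)$ is within $\frac m{2\delta}$ of $\frac12$.
\end{itemize}
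\end{lemma}

\begin{proof}
(i). For $a,b\in\{-1,1\}$ we have $\frac{1-ab}4\equiv\frac{1-a}4+\frac{1-b}4\pmod 1$. Hence deleting from $\mu$ a pair disjoint from $Z(x)$ does not change $f_\mu(x)$.

\medskip\noindent
(ii). If $i\notin Z(x)\cup Z(y)$, then $a_i(x),a_i(y)\in\{-1,1\}$, and~\eqref{eq:edge} forces $a_i(y)=-a_i(x)$. So each unmatched index contributes $\pm\frac12$ to $f_\mu(x)-f_\mu(y)$. As $N$ is odd, the number of unmatched indices is odd, and together they contribute $\frac12$ modulo $1$.

For a pair $\{i,j\}\in\mu$, we have
\[
a_i(x)a_j(x)-a_i(y)a_j(y)=\big(a_i(x)+a_i(y)\big)a_j(x)-a_i(y)\big(a_j(x)+a_j(y)\big).
\]
The total contribution of the pairs therefore has absolute value at most $\frac14\sum_{i}|a_i(x)+a_i(y)|$. Only the indices in $Z(x)\cup Z(y)$ give nonzero terms. There are at most $2m$ of them, and each term is at most $1/\delta$.
\end{proof}

\subsection{Main theorem}

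\begin{theorem}\label{thm:main}
Let $m$ and $k$ be positive integers, and let $N>2(t+1)m$ be odd. If a partial $t$-tree $G$ has an $(N,m,(2k+1)m)$-system, then $G\to C_{2k+1}$.
\end{theorem}

\begin{proof}
Take a tree-decomposition with bags of size at most $t+1$. We give each node $\tau$ a $B_\tau$-good matching $\mu_\tau$, working down from the root. For the root, apply Lemma~\ref{lem:extend} to $X=\emptyset$ and the empty matching. For any other node, apply it to the bag and the matching of the parent.

If a vertex $x$ lies in the bags of two adjacent nodes $\tau$ and $\tau'$, then $\mu_\tau[x]=\mu_{\tau'}[x]$. The nodes whose bags contain $x$ form a subtree. So by Lemma~\ref{lem:colour}(i), the colour $f(x)=f_{\mu_\tau}(x)$ is the same for all these nodes $\tau$.

Every edge $xy$ lies in some bag $B_\tau$. By Lemma~\ref{lem:colour}(ii) applied to $\mu_\tau$, the difference $f(x)-f(y)$ is within $\frac1{4k+2}$ of $\frac12$. Observation~\ref{obs:circle} now applies.
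\end{proof}

\section{From frames to systems}\label{sec:systems}

For $u,\xi\in\mathbb R^s$, let
\[
\varphi_\xi(u)=\tfrac12\Big(\max_j(\xi_j+u_j)-\max_j(\xi_j-u_j)\Big).
\]
We have $\varphi_\xi(-u)=-\varphi_\xi(u)$ and $|\varphi_\xi(u)-\varphi_\xi(u')|\le\|u-u'\|_\infty$. Consequently, if $\alpha_1,\dots,\alpha_s$ are alternating, then so is $x\mapsto\varphi_\xi(\alpha_1(x),\dots,\alpha_s(x))$. Our systems consist of functions of this form.

\begin{observation}\label{obs:gap}
Let $\|u\|_\infty\ge R\ge2\eta>0$ and $\xi\in[0,R/2]^s$. If one of the numbers $\xi_j+|u_j|$ exceeds all the others by at least $2\eta$, then $|\varphi_\xi(u)|\ge\eta$.
\end{observation}

\begin{proof}
Let $j$ be the index of that number. Then $\xi_j+|u_j|\ge R$, so $|u_j|\ge R/2\ge\eta$. Replacing $u$ by $-u$ if needed, assume that $u_j>0$. The first maximum in $\varphi_\xi(u)$ is $\xi_j+u_j$, and every term of the second is smaller by at least $2\eta$.
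\end{proof}

\subsection{Frames of size three}

\begin{proposition}\label{prop:three}
If a partial $t$-tree $G$ has a frame of size $3$ and height $72(2k+1)(6t+7)$, then $G\to C_{2k+1}$.
\end{proposition}

\begin{proof}
Let $\delta=3(2k+1)$ and $N=6t+7$, so that the height is $R=24\delta N$. For $i\in[N]$, let $\xi^i=4\delta i\cdot(1,2,3)$, which lies in $[0,R/2]^3$.

Fix $u$ with $\|u\|_\infty\ge R$, and two indices $j\ne j'$. The difference $(\xi^i_j+|u_j|)-(\xi^i_{j'}+|u_{j'}|)$ is an affine function of $i$ whose slope has absolute value at least $4\delta$. It therefore lies in $(-2\delta,2\delta)$ for at most one $i$. There are three pairs $\{j,j'\}$, so Observation~\ref{obs:gap} gives $|\varphi_{\xi^i}(u)|\ge\delta$ for all but at most three values of $i$. We thus have an $(N,3,\delta)$-system, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Frames of size $t+1$}

For larger frames we choose $\xi$ at random, using the exponential shifts of Miller, Peng and Xu~\cite{MPX}.

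\begin{proposition}\label{prop:large}
Let $n=t+1\ge2$ and $L=\lceil2\ln(8n)\rceil$. If a partial $t$-tree $G$ has a frame of size $n$ and height $R=1024(2k+1)n^2L^2$, then $G\to C_{2k+1}$.
\end{proposition}

\begin{proof}
Put
\[
m=2nL,\qquad N=2nm+1,\qquad \delta=(2k+1)m,\qquad \lambda=256n\delta .
\]
Then $R=2\lambda L=512nL\delta$. Truncate the frame to $[-R,R]$, so that each vertex gives a vector of norm exactly $R$. Let $\Lambda$ be the set of vectors $u\in(\delta\mathbb Z)^n$ with $\|u\|_\infty=R$. Since $L\ge6$, we have $e^{2L}\ge64n^2e^L\ge128n\cdot9L$, and hence
\[
|\Lambda|\le(1024nL+1)^n<e^{2nL}=e^m .
\]

Fix $u\in\Lambda$, and let $\xi$ have independent exponential coordinates of mean $\lambda$. The probability that some coordinate exceeds $R/2$ is at most $ne^{-L}\le\frac1{64n}$. Next let $y_j=\xi_j+|u_j|$ and $M_j=\max_{j'\ne j}y_{j'}$. Conditioning on the other coordinates and using that $\xi_j$ is memoryless, we get
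\[
\Pr(M_j\le y_j<M_j+4\delta)\le(1-e^{-4\delta/\lambda})\Pr(y_j\ge M_j).
\]
The probabilities $\Pr(y_j\ge M_j)$ sum to $1$. So the two largest $y_j$ differ by less than $4\delta$ with probability at most $4\delta/\lambda=\frac1{64n}$. Observation~\ref{obs:gap}, with $\eta=2\delta$, now gives
\[
\Pr\big(|\varphi_\xi(u)|<2\delta\big)\le\frac1{32n}.
\]

Take $N$ independent copies $\xi^1,\dots,\xi^N$ of $\xi$. As $N\le3nm$, the probability that $|\varphi_{\xi^i}(u)|<2\delta$ for at least $m$ values of $i$ is at most
\[
\binom Nm(32n)^{-m}\le\Big(\frac{3e}{32}\Big)^m<e^{-m}.
\]
Hence the $\xi^i$ can be chosen so that this happens for no $u\in\Lambda$.

Finally, any vector $v$ of norm $R$ is within distance $\delta$ of some $u\in\Lambda$, obtained by rounding its coordinates towards zero. If $|\varphi_{\xi^i}(v)|<\delta$, then $|\varphi_{\xi^i}(u)|<2\delta$. We thus have an $(N,m,\delta)$-system, and Theorem~\ref{thm:main} applies.
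\end{proof}

\section{A polynomial bound for partial $t$-trees}\label{sec:poly}

\subsection{Clusters}

The next lemma is a version, for treewidth, of the buffered cop decomposition of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{CCLMST}. The idea is theirs. We prove the exact form that we need.

\begin{lemma}\label{lem:clusters}
Let $G$ be a partial $t$-tree and let $\gamma$ be a positive integer. There is a partition of $V(G)$ into linearly ordered \emph{clusters}, where each cluster $K$ has a colour in $[t+1]$, a centre $c_K\in K$ and a \emph{domain} $D_K\supseteq K$, such that the following hold.
\begin{itemize}
\item[(i)] Every vertex of $K$ is within distance $t\gamma$ of $c_K$.
\item[(ii)] Every vertex outside $D_K$ with a neighbour in $D_K$ belongs to a cluster earlier than $K$.
\item[(iii)] Let $K$ be earlier than $K'$ and of the same colour. Either $D_K$ and $D_{K'}$ do not touch, or $D_{K'}\subseteq D_K$ and every path in $G[D_K]$ from $K$ to $D_{K'}$ has length greater than $\gamma$.
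\end{itemize}
\end{lemma}

\begin{proof}
Fix a tree-decomposition with bags of size at most $t+1$. For a connected set $C$, let $\tau(C)$ be the node closest to the root whose bag meets $C$.

We assign vertices to clusters by a recursive procedure, and order the clusters by time of creation. A \emph{call} takes a pair $(C,\mathcal L)$. Here $C$ is a component of the subgraph induced by the unassigned vertices, and $\mathcal L$ is a list of clusters, in order of creation, that includes all clusters adjacent to $C$. The initial calls are on the components of $G$, with the empty list. A call performs one of two steps.
\begin{itemize}
\item[(A)] Suppose that every cluster in $\mathcal L$ is adjacent to $C$. Choose $c\in C\cap B_{\tau(C)}$ and create the cluster $\{c\}$, with centre $c$. Give it a colour not used in $\mathcal L$, and append it to the list.
\item[(B)] Otherwise, choose a cluster $X\in\mathcal L$ not adjacent to $C$. Perform $\gamma$ rounds. In each round, every unassigned vertex of $C$ that has a neighbour in a cluster following $X$ in $\mathcal L$ joins one such cluster. Then delete $X$ from the list.
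\end{itemize}
The call then recurses, with the new list, on each component of the unassigned part of $C$. The new list includes all clusters adjacent to these components. The procedure terminates, since (A) shrinks $C$, while (B) shortens the list and does not enlarge $C$. Clusters remain connected throughout. If neither of two calls descends from the other, their sets $C$ do not touch.

Let $C_K$ be the set $C$ of the call that creates $K$. Let $D_K$ be the union of $K$ and of all clusters created in calls descending from that one. Then $D_K\subseteq C_K$.

We first check that $|\mathcal L|\le t$ in step (A), so that a colour is available. Let $K\in\mathcal L$. Since $C\subseteq C_K$, the node $\tau(C_K)$ is an ancestor of $\tau(C)$, possibly equal to it, and its bag contains $c_K$. An edge between $K$ and $C$ lies in a bag at or below $\tau(C)$. As $K$ is connected, it meets $B_{\tau(C)}$. The clusters are disjoint from each other and from $C$, and $C$ also meets this bag. Hence $|\mathcal L|\le t$.

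\medskip\noindent
(i). Consider a chain of successive calls starting with the creation of $K$. The cluster $K$ can grow only when a cluster preceding it in the list is deleted, which happens at most $t$ times along the chain. A vertex of $K$ adjacent to the current set $C$ was assigned in a previous call of the same chain. By induction, the vertices added at the $i$-th of these deletions are within distance $i\gamma$ of $c_K$.

\medskip\noindent
(ii). Let $z\notin D_K$ have a neighbour in $D_K$. If $z\notin C_K$, then $z$ was assigned before $K$ was created. If $z\in C_K$, then $z$ can only have joined a cluster that was in the list when $K$ was created. In both cases its cluster is earlier than $K$.

\medskip\noindent
(iii). If the call creating $K'$ does not descend from the call creating $K$, the domains do not touch. Otherwise $D_{K'}\subseteq D_K$. Since the colours are equal, $K$ was deleted from the list in an intermediate call $(C,\mathcal L)$. The cluster $K$ is disjoint from $C$, and $D_{K'}$ lies in the part of $C$ left unassigned by that call.

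Suppose that $P$ is a path in $G[D_K]$, of length at most $\gamma$, from $K$ to a vertex $y\in D_{K'}$. Let $z$ be its last vertex outside $C$. Then $z$ is adjacent to $C$, so it belongs to a cluster $Y\in\mathcal L$. We have $Y\ne K$, because $K$ is not adjacent to $C$. As $z\in D_K$, the cluster $Y$ follows $K$ in $\mathcal L$. By induction, the $i$-th vertex of $P$ after $z$ has joined a cluster following $K$ by the end of round $i$. So $y$ is assigned in this call, a contradiction.
\end{proof}

\subsection{Frames}

\begin{proposition}\label{prop:frame}
Let $R$ be a positive integer. Every partial $t$-tree $G$ of odd-girth at least $4(t+1)R$ has a frame of size $t+1$ and height $R$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:clusters} with $\gamma=2R$. For a cluster $K$, let $\beta_K$ vanish outside $D_K$, and for $x\in D_K$ let
\[
\beta_K(x)=\max\Big\{0,\ \min\big\{2R-d_{G[D_K]}(x,K),\ d_G(x,V(G)\setminus D_K)\big\}\Big\}.
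\]
This function changes by at most $1$ along each edge. By (i), its support lies within distance $2R(t+1)-1$ of $c_K$. Observation~\ref{obs:sign} gives an alternating function $\alpha_K$ with $|\alpha_K|=\beta_K$.

The support of $\beta_K$ lies within distance $2R-1$ of $K$ in $G[D_K]$. By (iii), the supports belonging to two clusters of the same colour do not touch. So for each colour $j$, the sum $\alpha_j$ of the functions $\alpha_K$ over the clusters of colour $j$ is alternating.

Let $x$ be a vertex, let $S$ be the ball of radius $R$ around $x$, and let $K$ be the earliest cluster meeting $S$. The set $S$ is connected, meets $D_K$ and meets no earlier cluster. By (ii), $S\subseteq D_K$. Thus $d_{G[D_K]}(x,K)\le R$ and $d_G(x,V(G)\setminus D_K)>R$. Hence $|\alpha_j(x)|=\beta_K(x)\ge R$, where $j$ is the colour of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Apply Proposition~\ref{prop:frame} with the height $R$ of Proposition~\ref{prop:large}, and then Proposition~\ref{prop:large}. The odd-girth required is $4(t+1)R=4096(2k+1)(t+1)^3L^2$.
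\end{proof}

\section{Optimal bounds in minor-closed classes}\label{sec:minor}

\subsection{The upper bound}

Proper minor-closed classes have Assouad--Nagata dimension at most $2$. We use this in the following form.

\begin{theorem}[Distel~\cite{D}, Liu~\cite{L}]\label{thm:AN}
For every graph $H$ there is an integer $c$ with the following property. For every $H$-minor-free graph $G$ and every positive integer $r$, the set $V(G)$ can be partitioned into parts of three colours, so that any two vertices of one part are at distance at most $cr$ in $G$, and distinct parts of the same colour are at distance greater than $r$.
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:minor}]
Let $R=72(2k+1)(6t+7)$, and let $G$ be an $H$-minor-free partial $t$-tree of odd-girth at least $(4c+2)R$. Apply Theorem~\ref{thm:AN} with $r=2R$. For a part $P$, let $\beta_P(x)=\max\{0,R-d_G(x,P)\}$. Its support lies within distance $(2c+1)R-1$ of any fixed vertex of $P$, so Observation~\ref{obs:sign} turns $\beta_P$ into an alternating function.

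The supports belonging to parts of the same colour do not touch. Summing over each colour gives a frame of size $3$ and height $R$. By Proposition~\ref{prop:three}, $G\to C_{2k+1}$.
\end{proof}

\subsection{The lower bound}

The matching examples are subdivisions of generalized Mycielski graphs of odd cycles. These are well-known $4$-chromatic quadrangulations of the projective plane (see~\cite{Y,NT}), and the winding argument below is standard. It completes the proof of Theorem~\ref{thm:minor}.

\begin{proposition}\label{prop:lower}
For all $t\ge5$ and $k\ge1$, there is a projective-planar partial $t$-tree of odd-girth at least $k(t-2)/4$ that does not map to $C_{2k+1}$.
\end{proposition}

\begin{proof}
Let $n=\lfloor(t-1)/4\rfloor$. The graph $M$ has an apex $v$ and levels $V_i=\{u^i_j:j\in\mathbb Z_{2n+1}\}$ for $i\in[n]$. Write $u^0_j=u^1_j$ and $u^{n+1}_j=v$. The edges are the pairs $u^i_ju^{i+1}_{j\pm1}$ for $0\le i\le n$. In particular, $V_1$ induces a $(2n+1)$-cycle.

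The unions of two consecutive levels, together with $V_n\cup\{v\}$, are the bags of a tree-decomposition of width at most $4n+1\le t$. An odd cycle avoiding $v$ projects to an odd closed walk in $C_{2n+1}$. An odd cycle through $v$ must use an edge inside $V_1$. So $M$ has odd-girth $2n+1\ge(t-2)/2$.

Let $\ell\ge k/2$ be the largest odd integer not exceeding $k$, and obtain $G$ by replacing each edge of $M$ by a path of length $\ell$. Then $G$ is a projective-planar partial $t$-tree of odd-girth $(2n+1)\ell$.

Suppose that $G\to C_{2k+1}$. Each directed edge of $G$ then makes a step $\pm1$ around this cycle. For a directed edge $xy$ of $M$, let $w(xy)$ be the sum of the steps along its path. The sum of $w$ along a closed $4$-walk is even, divisible by $2k+1$, and at most $4k$ in absolute value. So it is $0$. Put
\[
S_i=\sum_j\big(w(u^i_ju^{i+1}_{j+1})+w(u^{i+1}_ju^i_{j+1})\big)\qquad(0\le i\le n).
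\]
Summing over the closed walks $u^i_j\,u^{i+1}_{j+1}\,u^i_{j+2}\,u^{i-1}_{j+1}$ gives $S_i=S_{i-1}$ for $i\in[n]$. Clearly $S_n=0$. But $S_0$ is twice the sum of $w$ around the cycle $V_1$, and that sum is odd. This is a contradiction.
\end{proof}

\section{Applications to grid minors and local consistency}\label{sec:appl}

Chuzhoy and Tan~\cite{CT} proved that a graph with no $h\times h$ grid minor has treewidth at most $h^{9+o(1)}$. With Theorem~\ref{thm:poly}, this gives the following.

\begin{corollary}
Graphs with no $h\times h$ grid minor and odd-girth at least $k\,h^{27+o(1)}$ map to $C_{2k+1}$.
\end{corollary}

The local consistency test with $t+1$ pebbles accepts a pair $(G,F)$ when Duplicator wins the existential $(t+1)$-pebble game from $G$ to $F$. By a theorem of Dalmau, Kolaitis and Vardi~\cite{DKV}, this happens exactly when every partial $t$-tree that maps to $G$ also maps to $F$. Atserias and Dalmau~\cite{AD} showed that the test is fooled by suitable sparse random graphs. We obtain a lower bound for \emph{every} graph of large odd-girth, whatever its density or chromatic number.

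\begin{corollary}
Let $G$ have finite odd-girth $g$. If the local consistency test with $p$ pebbles rejects $(G,K_3)$, then $p=\Omega(g^{1/3}/\log^{2/3}g)$.
\end{corollary}

\begin{proof}
Some partial $(p-1)$-tree maps to $G$ but not to $K_3$. Its odd-girth is at least $g$, so $g<g(p-1,1)$. Now apply Theorem~\ref{thm:poly}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item[1.] Theorem~\ref{thm:poly} and Proposition~\ref{prop:lower} place $g(t,k)$ between $\Omega(kt)$ and $O(kt^3\log^2t)$. Is $g(t,k)=O(kt)$? By Theorem~\ref{thm:minor}, a family of counterexamples would have to contain arbitrarily large clique minors.

\item[2.] Our three factors of $t$ have different sources: the radius of the clusters, the size of the frame, and the condition $N>2(t+1)m$. Only the last remains in Theorem~\ref{thm:minor}, where it is necessary. Better frames would thus improve the general bound with no change to Section~\ref{sec:main}.

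\item[3.] The colour $f_\mu$ is a sum, so our method depends on the group structure of the circle. It does not give a polynomial constant in the theorem that partial $t$-trees have Assouad--Nagata dimension~$1$. We would like to know whether that constant is polynomial in $t$.
\end{itemize}

\end{document}
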